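\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\val}{\mathrm{val}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\title{Random demands and the hardness of approximating basic $k$-spanner}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the following theorem of Dinitz, Kortsarz and Raz. Unless $NP \subseteq BPTIME(2^{polylog(n)})$, the basic $k$-spanner problem cannot be approximated within $2^{(\log^{1-\epsilon} n)/k}$, for any constant $\epsilon>0$ and $3 \le k \le \log^{1-2\epsilon} n$. Their proof first constructs hard instances of Label Cover and Min-Rep with large girth. Ours reduces directly from ordinary Label Cover, and it neither counts nor removes cycles. We show that a fixed sparse graph spans a random ``demand'' edge with probability at most $1/2$, and then take a union bound over all sparse graphs. The hardness of Label Cover and Min-Rep with large girth follows from the same construction. For $k=\log^{\mu} n$ with constant $0<\mu<1$ the proof gives hardness $n^{\Omega(1/k)}$, which is optimal up to the constant in the exponent.
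\end{abstract}

\section{Introduction}

This paper concerns the reduction from \emph{Label Cover} to the problem of finding a sparsest spanner of an undirected, unweighted graph. In such a reduction certain edges are meant to be spanned by paths that spell out a labeling, and the difficulty is that these edges can also span one another. Elkin and Peleg~\cite{EP00} proposed to prevent this by starting from instances with large girth, and Dinitz, Kortsarz and Raz~\cite{DKR} proved that such instances are hard. We show that this intermediate problem can be skipped. As in~\cite{DKR}, our starting point is the standard hardness of Label Cover. Everything else is proved here.

\subsection{Label Cover and Min-Rep}

A Label Cover instance~\cite{AL96} consists of a simple bipartite graph $G=(A,B,E)$, an alphabet $\Sigma$, and a nonempty relation $\pi_{ab}\subseteq\Sigma\times\Sigma$ for each $(a,b)\in E$. A labeling $\gamma:A\cup B\to\Sigma$ \emph{satisfies} $(a,b)$ if $(\gamma(a),\gamma(b))\in\pi_{ab}$. We write $\val(G)$ for the largest fraction of the edges that one labeling satisfies.

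The \emph{Min-Rep} problem~\cite{Kor01} has the same input, but each vertex $v$ receives a list $L(v)\subseteq\Sigma$. The lists \emph{cover} $(a,b)$ if $L(a)\times L(b)$ meets $\pi_{ab}$. Lists that cover all edges form a \emph{REP-cover}, and we want one of minimum size $\sum_v|L(v)|$. In this context $G$ is called the \emph{supergraph} and its girth the \emph{supergirth}. Following~\cite{DKR}, the size of an instance is $|A|+|B|$ for Label Cover and $(|A|+|B|)|\Sigma|$ for Min-Rep.

We use the PCP theorem and the parallel repetition theorem in the following form.

\begin{theorem}[\cite{AS98,ALMSS,Fei98,Raz98}]\label{thm:pcp}
There is a constant $c\ge1$ with the following property. Given a 3-CNF formula $\varphi$ of size $m\ge2$ and a power of two $t=2^\ell\ge2$, one can construct in time $m^{O(\ell)}$ a Label Cover instance $G$ such that:
\begin{enumerate}
\item $|\Sigma|$ is a power of two, $|E||\Sigma|^3\le m^{c\ell}$, and every vertex has degree at least $t^5$;
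\item $\val(G)=1$ if $\varphi$ is satisfiable, and $\val(G)\le t^{-5}$ otherwise.
\end{enumerate}
\end{theorem}

This is the usual clause--variable game for Max-3SAT(5), repeated $j=C\ell$ times for a large constant $C$. Its degrees are $3^j$ and $5^j$. Its alphabets have sizes $7^j$ and $2^j$, and we pad both to size $8^j$ with labels that occur in no relation.

\subsection{The basic $k$-spanner problem and earlier work}

A graph $F$ \emph{spans} a pair of vertices $(x,y)$ if $\dist_F(x,y)\le k$. A \emph{$k$-spanner} of an undirected, unweighted graph is a subgraph that spans all of its edges, or equivalently, one that stretches no distance by a factor of more than $k$. The \emph{basic $k$-spanner problem} asks for a $k$-spanner with as few edges as possible.

Spanners were defined in~\cite{PU89,PS89}. For $k=2$ the best achievable ratio is $\Theta(\log n)$~\cite{KP94,Kor01}. For $k\ge3$ the greedy algorithm~\cite{ADDJS} has ratio $O(n^{2/k})$, and ratio $\tilde O(n^{1/3})$ is known for $k=3$ and $k=4$~\cite{BBMRY,DZ16}. Hardness of $2^{(\log^{1-\epsilon}n)/k}$ was claimed in~\cite{EP00}, but the construction of large girth instances there was flawed (see~\cite{EP07}). The first correct proof is in~\cite{DKR}, and we know of no earlier proof that avoids large girth. Related lower bounds have since been proved for the maximum degree objective~\cite{CD16}, and integrality gaps of $n^{\Omega(1/k)}$ are known for convex relaxations~\cite{DZ16,DNZ}.

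\subsection{Our results}

Throughout, $n$ is sufficiently large and logarithms are in base $2$. The stretch $k$ is a constant or a function of $n$ computable in time $poly(n)$. For a constant $\epsilon>0$ and $3\le k\le\log^{1-2\epsilon}n$, put
\[
R=n^{1/(7(k+\log^{\epsilon/2}n))}.
\]
Since $7(k+\log^{\epsilon/2}n)\le k\log^{\epsilon}n$, we have
\begin{equation}\label{eq:R}
R\ \ge\ 2^{(\log^{1-\epsilon}n)/k}\ \ge\ 2^{\log^{\epsilon}n}.
\end{equation}

\begin{theorem}\label{thm:spanner}
Let $\epsilon>0$ be a constant and let $3\le k\le\log^{1-2\epsilon}n$. Unless $NP\subseteq BPTIME(2^{polylog(n)})$, no polynomial-time algorithm approximates basic $k$-spanner on $n$-vertex graphs within a factor of $R$. In particular, none does so within $2^{(\log^{1-\epsilon}n)/k}$.
\end{theorem}

The last sentence is the main theorem of~\cite{DKR}. Our proof of it does not use their two theorems on large girth, but we recover those as well.

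\begin{theorem}\label{thm:girth}
For the same $\epsilon$ and $k$, and under the same assumption, neither Label Cover with girth greater than $k$ nor Min-Rep with supergirth greater than $k$ can be approximated in polynomial time within a factor of $R$ on instances of size $n$.
\end{theorem}

If $k=\log^\mu n$ with constant $0<\mu<1$, then a small enough $\epsilon$ gives $R\ge n^{1/(14k)}$. This matches the greedy algorithm up to the constant in the exponent. The bound stated in~\cite{DKR} for this range is $2^{\log^{1-\mu-\epsilon}n}$.

\subsection{The proof in \cite{DKR}}

The original proof has four stages. First, the Label Cover instance is made regular before parallel repetition is applied. Second, its edges are subsampled: Chernoff bounds control the value and the degrees, and the edges on short cycles are counted and deleted. Third, approximate regularity is used to transfer the gap to Min-Rep. Fourth, the reduction of~\cite{EP00} attaches many disjoint copies of the supergraph to a graph of labels, uses the girth to classify the short paths, and converts any spanner into one that has no edge in these copies.

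We replace these stages by one random graph and a union bound over its possible spanners. No regularity is needed, no edge is deleted because of a cycle, and no spanner is converted. We also do not need to show that sampling preserves the value of Label Cover.

\subsection{Remarks on the technique}

Our graph contains many independent random edges, which we call demands. A sparse spanner would be an object with a short description that succeeds on every one of these samples. It should therefore succeed on a fresh sample too. So it is enough to understand how a \emph{fixed} sparse graph can span \emph{one} random demand, and this is easy.

This principle is the ``Occam's razor'' of learning theory~\cite{BEHW}. The other ingredients also have earlier sources. Sampling after parallel repetition is the central idea of~\cite{DKR}, who in turn point to~\cite{GS06}; their union bound is over labelings. Our inequality~\eqref{eq:ball} plays the role of their cycle count. The paths that lead to the labels, and the spanner in Lemma~\ref{lem:complete}, are adapted from Elkin and Peleg~\cite{EP00,EP07}. Choosing a random label from each list is the standard way to relate Min-Rep to Label Cover~\cite{Kor01,DKR}. Replacing each vertex of a constraint graph by many copies, sampling edges among them and (as we do only in Section~\ref{sec:girth}) removing short cycles is a method of Erd\H{o}s~\cite{Erd59}, in the form used by Feder and Vardi~\cite{FV98}. Our contribution is to apply the counting argument to the spanner itself.

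\section{Sampling Lemma for spanners}\label{sec:sampling}

Fix integers $k\ge3$, $t\ge8$, $M$ and $n$, and a Label Cover instance $G=(A,B,E)$ with minimum degree at least $t^5$. Write $h=M|E|$, and assume that
\begin{equation}\label{eq:params}
t\ge4\log n,\qquad M\ge|\Sigma|^2t^{5k},\qquad kh\le n.
\end{equation}
``With high probability'' will mean with probability $1-O(1/t)$.

Let $r=\lfloor(k-1)/2\rfloor$, so that $2r+1\le k\le2r+2$. We define a graph $K$ whose vertices lie on levels $0,\dots,r$. Each of them is \emph{owned} by a vertex of $G$.
\begin{itemize}
\item On level $0$, each $v\in A\cup B$ owns a vertex $(v,\sigma)$ for each $\sigma\in\Sigma$. An \emph{inner edge} joins $(a,\sigma)$ to $(b,\tau)$ whenever $(a,b)\in E$ and $(\sigma,\tau)\in\pi_{ab}$.
\item Each $v$ owns $M\deg(v)$ disjoint paths, called \emph{legs}, each with one vertex on every level $1,\dots,r$. The vertex on level $1$ is the \emph{foot} of the leg, and the vertex on level $r$ is its \emph{terminal} (they coincide if $r=1$). Every foot of $v$ is joined to every $(v,\sigma)$ by a \emph{choice edge}.
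\item For each $(a,b)\in E$, every terminal of $a$ is joined to every terminal of $b$. These edges are the \emph{demands}, and they inherit the relation $\pi_{ab}$.
\end{itemize}
Each side of $G$ owns $h$ terminals. Level $0$ has at most $2|E||\Sigma|\le h$ vertices, so $K$ has at most $h+2rh\le kh\le n$ vertices.

A \emph{random demand} $(x,y)$ is obtained by choosing $(a,b)\in E$ uniformly, and then a terminal $x$ of $a$ and a terminal $y$ of $b$ uniformly and independently. A given terminal of $v$ is one of its ends with probability $\frac{\deg(v)}{|E|}\cdot\frac1{M\deg(v)}=\frac1h$. Moreover, if $D$ is any fixed set of demands with maximum degree at most $t^3$, then
\begin{equation}\label{eq:ball}
\Pr[\dist_D(x,y)\le k]\ \le\ t^{3(k+1)}/M\ \le\ t^{-3}.
\end{equation}
Indeed, given $x$ and $b$, the terminal $y$ is uniform among at least $M$ choices, and at most $t^{3(k+1)}$ terminals are within distance $k$ of $x$ in $D$.

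\medskip
\emph{Our spanner instance $G'$ consists of all vertices of $K$, all edges of $K$ that are not demands, and $T=t^2h$ independent random demands, called the samples.}
\medskip

Call a subgraph $F$ of $K$ (on the same vertex set) \emph{sparse} if it has at most $th$ edges and each terminal lies on at most $t^3$ demands of $F$. This notion does not depend on the samples.

\begin{lemma}\label{lem:fixed}
If $\val(G)\le t^{-5}$, then every sparse $F$ spans a random demand with probability at most $1/2$.
\end{lemma}

\begin{proof}
For a terminal $z$ of $v$, let $L(z)$ be the set of labels $\sigma$ such that $F$ contains the choice edge from the foot of $z$'s leg to $(v,\sigma)$. Let $(x,y)$ be a random demand, with owners $(a,b)$. We claim that if $F$ spans $(x,y)$, then one of the following events occurs:
\begin{enumerate}
\item[(i)] the demands of $F$ alone span $(x,y)$;
\item[(ii)] in $F$, either $x$ is adjacent to a terminal of $b$, or $y$ is adjacent to a terminal of $a$;
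\item[(iii)] $L(x)$ or $L(y)$ has more than $t^2$ labels;
\item[(iv)] both lists have at most $t^2$ labels, and $L(x)\times L(y)$ meets $\pi_{ab}$.
\end{enumerate}

Let $P$ be a simple path in $F$ from $x$ to $y$ of length at most $k$. If $P$ avoids level $0$, then the legs are dead ends for it, and (i) holds. Otherwise, call inner edges and demands \emph{horizontal} and all other edges \emph{vertical}. A vertical edge changes the level by one and keeps the owner. A horizontal edge keeps the level and moves the owner to the other side of $G$. So $P$ has an even number of vertical edges, at least $2r$, and an odd number of horizontal edges. As $k\le2r+2$, it has exactly $2r$ vertical edges ($r$ down and then $r$ up) and exactly one horizontal edge, which must move the owner from $a$ to $b$. If this edge is on level $r$, then it is the first or last edge of $P$, and (ii) holds. If it is on level $0$, then $P$ descends the leg of $x$, crosses an inner edge and climbs the leg of $y$. Hence $L(x)\times L(y)$ meets $\pi_{ab}$, and (iii) or (iv) holds. This proves the claim.

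Event (i) has probability at most $t^{-3}$ by~\eqref{eq:ball}.

For (ii), condition on $x$. Then $b$ is uniform among the at least $t^5$ neighbors of $a$, and at most $t^3$ of these own a terminal adjacent to $x$ in $F$. The same holds with the sides exchanged, so (ii) has probability at most $2t^{-2}$.

For (iii), the lists have total size at most $th$, so at most $h/t$ of them have more than $t^2$ labels. Each terminal is chosen with probability $1/h$, so (iii) has probability at most $1/t$.

Finally, let $p$ be the probability of (iv). Label $G$ by letting each vertex independently choose a uniform terminal $z$ of its own and then a uniform label in $L(z)$ (any label if the list is empty). For a uniform edge of $G$, the two chosen terminals form a random demand. Given that (iv) holds for this demand, the edge is satisfied with probability at least $t^{-4}$. Thus $pt^{-4}\le\val(G)\le t^{-5}$, and $p\le1/t$.

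The four bounds sum to $t^{-3}+2t^{-2}+2t^{-1}\le1/2$.
\end{proof}

We now pass from one sparse graph to all of them. To control the degrees we use the following union bound. Among $T$ independent events, each of probability at most $p$, at least $j$ occur with probability at most
\begin{equation}\label{eq:tail}
\binom Tj p^j\ \le\ (eTp/j)^j.
\end{equation}

\begin{lemma}\label{lem:sampling}
If $\val(G)\le t^{-5}$, then with high probability every terminal lies on at most $t^3$ samples and every $k$-spanner of $G'$ has more than $th$ edges.
\end{lemma}

\begin{proof}
Recall that $n\le2^{t/4}$. By~\eqref{eq:tail} with $p=1/h$, the probability that some terminal lies on $t^3$ or more samples is at most $n(e/t)^{t^3}\le2^{-t}$.

There are at most $n^{2th}\le2^{T/2}$ sparse graphs. By Lemma~\ref{lem:fixed}, each spans all $T$ samples with probability at most $2^{-T}$. So the probability that some sparse graph spans all samples is at most $2^{-T/2}$.

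If neither of these two events occurs, then $G'$ has no $k$-spanner with at most $th$ edges, since such a spanner would be sparse and would span all samples.
\end{proof}

\section{Hardness of basic $k$-spanner}\label{sec:hardness}

It remains to build a small spanner from a good labeling and to choose the parameters. We state the first step for lists, so that it can be used again in Section~\ref{sec:girth}.

\begin{lemma}\label{lem:complete}
Suppose that lists $L(z)\subseteq\Sigma$ on the terminals cover all but $u$ of the samples. Then $G'$ has a $k$-spanner with at most $(k+1)h+\sum_z|L(z)|+u$ edges. In particular, if $\val(G)=1$ then $G'$ has a $k$-spanner with at most $2kh$ edges.
\end{lemma}

\begin{proof}
Take the following edges:
\begin{itemize}
\item all inner edges, of which there are at most $|E||\Sigma|^2\le h$;
\item every leg, together with one choice edge at its foot, for a total of $2rh\le(k-1)h$ edges;
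\item for each $v\in A\cup B$, all choice edges at one fixed foot $f_v$ of $v$, for a total of at most $h$ edges.
\end{itemize}
Every choice edge is now spanned, because any foot of $v$ reaches any $(v,\sigma)$ in at most three steps, by way of level $0$ and $f_v$. Next, for each terminal $z$ add the choice edges from its foot to the labels in $L(z)$. Each covered sample is then spanned by a path of length $2r+1\le k$ through an inner edge. Finally, add the uncovered samples themselves.

If $\val(G)=1$, fix a labeling that satisfies all of $G$ and give each terminal the label of its owner. Then $u=0$, and the bound is $(k+3)h\le2kh$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spanner}]
Let $\varphi$ be a 3-CNF formula of sufficiently large size $m$. Set
\[
q=\lceil c\log m\rceil,\qquad \log n=q^{\lceil2/\epsilon\rceil},\qquad k=k(n),\qquad
\ell=\Big\lfloor\frac{\log n}{6(k+q)}\Big\rfloor,\qquad t=2^\ell.
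\]
Since $q\le\log^{\epsilon/2}n$, we have $t\ge R^{7/6}/2$. By~\eqref{eq:R}, this gives
\begin{equation}\label{eq:t}
t\ \ge\ 8R\log n\ \ge\ 8kR.
\end{equation}
Let $G$ be the instance that Theorem~\ref{thm:pcp} gives for $\varphi$ and $t$. Then
\begin{equation}\label{eq:size}
k\cdot|E||\Sigma|^3\cdot t^{5k}\ \le\ 2^{k\ell}\cdot2^{q\ell}\cdot2^{5k\ell}\ \le\ n.
\end{equation}
Take $M=\lfloor n/(k|E|)\rfloor$. By~\eqref{eq:t} and~\eqref{eq:size} the conditions~\eqref{eq:params} hold, and also $n\le2kh$.

Construct $G'$, add isolated vertices until there are exactly $n$, and connect the components by fewer than $n$ bridges. A bridge belongs to every spanner and lies on no cycle, so this raises the optimum by exactly the number of bridges. The whole construction takes time $poly(n)=2^{polylog(m)}$.

Run a polynomial-time $R$-approximation algorithm on this graph, and accept $\varphi$ if it returns a $k$-spanner with at most $th$ edges. If $\varphi$ is satisfiable, then by Lemma~\ref{lem:complete} the optimum is at most $2kh+n\le4kh$, and we accept because $4kRh\le th$. If $\varphi$ is unsatisfiable, then by Lemma~\ref{lem:sampling} we reject with high probability. Hence $NP\subseteq BPTIME(2^{polylog(n)})$.
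\end{proof}

\section{Label Cover and Min-Rep with large (super)girth}\label{sec:girth}

We now derive the results on large girth, again in the setting of Section~\ref{sec:sampling}. Call a sample \emph{bad} if the earlier samples alone span it. Let $G^*$ be the Label Cover instance whose vertices are the $2h$ terminals and whose edges are the samples that are not bad, with their inherited relations. A repeated sample is bad, and so is the last sample on any cycle of length at most $k$. Hence $G^*$ is simple and has girth greater than $k$.

\begin{lemma}\label{lem:girth}
If $\val(G)=1$, then $\val(G^*)=1$ and $G^*$ has a REP-cover of size $2h$. If $\val(G)\le t^{-5}$, then with high probability every REP-cover of $G^*$ has size more than $(t-k-2)h$, and $\val(G^*)\le2/t$.
\end{lemma}

\begin{proof}
For the first statement, give each terminal the label of its owner in a labeling that satisfies all of $G$.

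Now let $\val(G)\le t^{-5}$. Let $Z$ count the bad samples whose predecessors form a graph of maximum degree at most $t^3$. By~\eqref{eq:ball}, $\mathbb E[Z]\le Tt^{-3}=h/t$, so $Z\le h$ with high probability by Markov's inequality. Assume this and the conclusions of Lemma~\ref{lem:sampling}. Then $Z$ counts all bad samples. By Lemma~\ref{lem:complete}, a REP-cover of $G^*$ of size $s$ gives a $k$-spanner of $G'$ with at most $(k+2)h+s$ edges. Therefore $s>(t-k-2)h$.

It remains to bound the value. A fixed labeling of the terminals satisfies a random demand with probability at most $t^{-5}$, since this probability is the expected fraction of $E$ that is satisfied when each vertex copies the label of a uniform terminal of its own. By~\eqref{eq:tail}, the labeling satisfies $th$ or more samples with probability at most $(e/t^4)^{th}\le2^{-th}$. There are $|\Sigma|^{2h}\le n^{2h}\le2^{th/2}$ labelings, so with high probability none does. As $G^*$ has at least $T-h\ge t^2h/2$ edges, we get $\val(G^*)\le2/t$.
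\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:girth}]
Given $\varphi$, choose $n$, $k$, $t$ and $G$ as in Section~\ref{sec:hardness}, but take $M=\lfloor n/(k|E||\Sigma|)\rfloor$. Again~\eqref{eq:params} follows from~\eqref{eq:t} and~\eqref{eq:size}. The number $\tilde n=n/|\Sigma|$ is a power of two, and $kh\le\tilde n\le2kh$. Construct $G^*$, in time $2^{polylog(m)}$, and apply Lemma~\ref{lem:girth}.

For Label Cover, add isolated vertices to $G^*$ until there are $n$. If $\varphi$ is satisfiable, the value is $1$. Otherwise, with high probability it is at most $2/t<1/R$.

For Min-Rep, add isolated vertices until there are $\tilde n$, so that the instance has size $n$. If $\varphi$ is satisfiable, there is a REP-cover of size $2h\le\tilde n$. Otherwise, with high probability every REP-cover has size more than $(t-k-2)h\ge th/2\ge R\tilde n$, by~\eqref{eq:t}.

An $R$-approximation algorithm for either problem would therefore decide $\varphi$ with high probability in time $2^{polylog(m)}$.
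\end{proof}

\section{Conclusion}

The hardness of basic $k$-spanner follows from the hardness of ordinary Label Cover by counting the possible spanners of a graph with random demands. Large girth is not needed for this, and the hardness of Min-Rep with large supergirth becomes a consequence of the lower bound on spanners.

\paragraph{Polynomial hardness for constant stretch?}
For constant $k$ the factor $R$ is still $n^{o(1)}$, while the known algorithms have polynomial ratios. The term $\log^{\epsilon/2}n$ in $R$ enters the proof only through the size $m^{c\ell}$ of the repeated game in~\eqref{eq:size}. Closing this gap by our reduction would require a version of Theorem~\ref{thm:pcp} with instances of size polynomial in $m$ and $t$.

\end{document}
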